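\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbW}{\mathbb W}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\gb}{\beta}
\newcommand{\gs}{\sigma}
\newcommand{\gL}{\Lambda}
\newcommand{\go}{\omega}
\newcommand{\frg}{\mathfrak g}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\artanh}{artanh}

\title{Critical point wetting for the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Ising model in a half space, we prove that the wall field needed
for complete wetting is at most the spontaneous magnetization of the bulk.
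Thus, in any dimension $d\geq 3$, an arbitrarily weak wall field leads to
complete wetting in an interval of temperatures below the critical one, as
predicted by Cahn in 1977.
\end{abstract}

\maketitle

\section{Introduction}

A system at phase coexistence is very sensitive to the walls of its
container. Suppose that one phase occupies the bulk and that a wall
attracts the other one. If the attraction is weak, the favored phase forms
only a microscopic film and the wetting is said to be partial. If it is
strong enough, the film becomes infinitely thick. The wall is then
separated from the bulk by an ordinary interface and the wetting is
complete. The outcome is decided by a balance between the surface tension
and the free energies of the wall in the two phases. This balance can be
analyzed by expansions at low temperature, but not near the critical point,
where the surface tension vanishes and the interface becomes diffuse.

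Yet it is near the critical point that the most general prediction has been
made. Cahn \cite{Ca} argued that a wall which favors one of the phases,
however slightly, is completely wet in an interval of temperatures below
the critical temperature. This phenomenon is known as critical point
wetting. It is a basic feature of the phase diagram proposed by Nakanishi
and Fisher \cite{NF} for walls with short range forces.

\medskip

In this paper we consider the nearest neighbor Ising model in a half space
of $\bbZ^d$, with a field $h$ on the wall. Wetting becomes complete at a
threshold $h_w(\gb)$, and Cahn's prediction is that $h_w(\gb)$ tends to $0$
as $\gb$ decreases to the critical value $\gb_c$. For $d=2$ this follows
from the exact solution of Abraham \cite{Ab}. In arbitrary dimension, the
rigorous theory is due to Fr\"ohlich and Pfister \cite{FP}. They showed
that $h_w$ is also the threshold for uniqueness of the Gibbs state in the
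half space, and that
\begin{equation}\label{eq: FP}
\frac{\tau_\gb}{2\gb}\leq h_w(\gb)\leq 1 ,
\end{equation}
where $\tau_\gb$ is the surface tension. The effect of the wall on a
macroscopic droplet was described in \cite{BIV}. Finer results are
available at low temperature \cite{Ba} and for solid-on-solid
approximations \cite{Ch,La}. None of them applies near $\gb_c$. To our
knowledge, for $d\geq3$, no upper bound on $h_w$ vanishing at $\gb_c$ was
known.

\medskip

We prove that in every dimension and at every temperature
\[
h_w(\gb)\leq m^*(\gb),
\]
where $m^*$ is the spontaneous magnetization. Since $m^*$ vanishes
continuously at $\gb_c$ \cite{Ya,ADS}, this establishes critical point
wetting. The conclusion extends to walls with an arbitrary ferromagnetic
surface coupling and with non-negative random fields.

Our argument has a point in common with Bodineau's proof of slab
percolation \cite{Bo}: the surface tension does not feel a change of
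boundary conditions, and this can be seen by integrating along a boundary
field. In \cite{Bo}, a uniqueness property in the half space is used to
show that the integral is negligible. We use the same interpolation in the
opposite direction. We first prove that a wall field of size $m^*$ already
produces the full surface tension, and then deduce uniqueness in the half
space. The first step rests on a mean field inequality for subgraphs,
Proposition \ref{pro: mean field}, which we derive from the correlation
inequality of Ding, Song and Sun \cite{DSS}. The argument is outlined in
Subsection \ref{subsec: heuristics}.

\section{Notation and Results}

\subsection{Correlation inequalities and the FK representation}
\label{subsec: FK}

Let $G=(V,E)$ be a finite graph, possibly with parallel bonds, with
couplings $J_e\geq0$. For a field $a\in\bbR^V$, we denote by
$\bra\cdot\ket_{G,a}$ the measure on $\{\pm1\}^V$ with weights
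\[
\exp\Big(\sum_{e=(x,y)\in E}J_e\gs_x\gs_y+\sum_{x\in V}a_x\gs_x\Big).
\]
Frozen boundary spins are included in the field. We use the following
inequalities; see \cite{FV} for the first two.

\begin{itemize}
\item[(FKG)] The measure is stochastically non-decreasing in $a$.
\item[(GKS)] If $a\geq0$, then $\bra\gs_o\ket_{G,a}$ is non-negative and
non-decreasing in the couplings.
\item[(GHS)] If $a\geq0$, then
$\partial_{a_x}\partial_{a_y}\bra\gs_o\ket_{G,a}\leq0$ for all
$o,x,y\in V$ \cite{GHS}.
\item[(DSS)] For any $b\in\bbR^V$, any $a\geq0$ and any $o\in V$
\cite[Theorem 1.1]{DSS},
\[
\bra\gs_o\ket_{G,b+a}-\bra\gs_o\ket_{G,b-a}\leq2\bra\gs_o\ket_{G,a}.
\]
\end{itemize}

We also recall the FK representation for $a\geq0$ (see \cite{Gr}). Add a
vertex $\frg$, joined to each $x$ by a bond of coupling $a_x$. Let $\go$ be
sampled from the random cluster measure on this graph, with $q=2$ and
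intensities $1-e^{-2J_e}$. Increasing functions of $\go$ are positively
correlated. If the cluster of $\frg$ is given the sign $+$ and the other
clusters are given independent uniform signs, the resulting spins have law
$\bra\cdot\ket_{G,a}$. In particular, $\bra\gs_y\ket_{G,a}$ is the
probability that $y$ is connected to $\frg$.

\medskip

On $\bbZ^d$, $d\geq2$, all the couplings are equal to $\gb$. The
spontaneous magnetization $m^*=m^*(\gb)<1$ is the decreasing limit of the
magnetization at the center of a large cube with plus boundary conditions.
It is positive if and only if $\gb>\gb_c$, it tends to $1$ as
$\gb\to\infty$, and
\begin{equation}\label{eq: continuity}
\lim_{\gb\downarrow\gb_c}m^*(\gb)=0 ,
\end{equation}
by \cite{Ya} for $d=2$ and by \cite{ADS} for $d\geq3$.

\subsection{The wetting threshold}

The half space and its wall are
\[
\bbH=\bbZ^{d-1}\times\{1,2,\dots\},\qquad \bbW=\bbZ^{d-1}\times\{1\}.
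\]
A wall is specified by a surface coupling $\kappa\geq0$ and by fields
$h=(h_x)_{x\in\bbW}$ with $h_x\geq0$. The bonds with both ends in $\bbW$
have coupling $\gb\kappa$, the other bonds of $\bbH$ have coupling $\gb$,
and the field $\gb h_x$ acts at $x\in\bbW$. The \emph{standard wall} has
$\kappa=1$ and a constant field, also denoted by $h$.

For integers $N,M$, we set
\[
B_{N,M}=\{-N,\dots,N\}^{d-1}\times\{1,\dots,M\},\qquad
W_N=B_{N,M}\cap\bbW .
\]
Let $\mu^{\pm}_{N,M,h}$ and $Z^\pm_{N,M}(\kappa,h)$ be the Gibbs measures
and the partition functions in $B_{N,M}$ when all the spins of
$\bbH\setminus B_{N,M}$ are equal to $\pm1$. By (FKG), these measures
converge monotonically to Gibbs states $\mu^\pm_h$ on $\bbH$, and any other
Gibbs state lies between $\mu^-_h$ and $\mu^+_h$. The preference of the
wall for the plus phase is measured by
\[
F_{N,M}(\kappa,h)=\log\frac{Z^+_{N,M}(\kappa,h)}{Z^-_{N,M}(\kappa,h)} .
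\]

In the bulk, we consider the box
$R_{N,M}=\{-N,\dots,N\}^{d-1}\times\{-M+1,\dots,M\}$ and we set
\[
T_{N,M}=\log\frac{Z^+_{R_{N,M}}}{Z^{\rm Dob}_{R_{N,M}}} .
\]
The numerator is the partition function with plus boundary conditions. In
the denominator, the boundary spins are equal to $-1$ in $\bbH$ and to $+1$
outside $\bbH$. Throughout the paper, limits in $N,M$ are taken with
$N,M\to\infty$ and $M/N\to0$.

\begin{defi}
The surface tension and the wall free energy of the standard wall are
\[
\tau_\gb=\lim_{N,M}\frac{T_{N,M}}{|W_N|},\qquad
\tau_w(\gb,h)=\lim_{N,M}\frac{F_{N,M}(1,h)}{|W_N|}.
\]
The wetting is {\bf complete} if $\tau_w(\gb,h)=\tau_\gb$ and {\bf partial}
if $\tau_w(\gb,h)<\tau_\gb$. The {\bf wetting threshold} is
\[
h_w(\gb)=\inf\{h\geq0:\ \tau_w(\gb,h)=\tau_\gb\}.
\]
\end{defi}

These are the usual quantities \cite{MMR,FP}. The existence of the limits
and the inequality $\tau_w\leq\tau_\gb$ are recalled in Lemma
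\ref{lem: wall}.

Define $h^*=h^*(\gb)$ by
\begin{equation}\label{eq: hstar}
\tanh(\gb h^*)=m^*\tanh\gb .
\end{equation}
The concavity of $\tanh$ gives $h^*\leq m^*$. Our main result is the
following.

\begin{thm}\label{thm: main}
Let $d\geq2$ and $\gb>0$, and consider the standard wall.
\begin{itemize}
\item If $h\geq h^*$, then $\tau_w(\gb,h)=\tau_\gb$. Thus
$h_w\leq h^*\leq m^*$.
\item If $h>h^*$, then the Gibbs state in the half space is unique and
\[
\forall x\in\bbH,\qquad \mu^-_h(\gs_x)\geq m^* .
\]
\end{itemize}
\end{thm}

The last inequality says that the plus film is infinitely thick, although
the boundary conditions away from the wall are minus. Cahn's prediction
follows.

\begin{cor}\label{cor: Cahn}
For any $d\geq2$, one has $\lim_{\gb\downarrow\gb_c}h_w(\gb)=0$. For any
$h\in(0,1)$, there exist $\gb_c<\gb_1\leq\gb_2<\infty$ such that the
wetting is complete for $\gb\in(\gb_c,\gb_1)$ and partial for $\gb>\gb_2$.
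\end{cor}

For $d>4$, it is known that $m^*\leq C(\gb-\gb_c)^{1/2}$ \cite{AF}. The
same bound therefore holds for $h_w$, and this is the order predicted by
Landau theory \cite{NF}. We do not prove a matching lower bound, and we do
not address the order of the wetting transition. In low dimension, $m^*$
should not give the right exponent. For $d=2$ it vanishes with exponent
$1/8$, whereas $h_w$ vanishes with exponent $1/2$ \cite{Ab}.

\medskip

Critical point wetting does not depend on the details of the wall.

\begin{thm}\label{thm: general}
Let $d\geq2$, $\gb>0$ and $\kappa\geq0$. Let $(h_x)_{x\in\bbW}$ be i.i.d.,
bounded and non-negative, with
\begin{equation}\label{eq: condition}
\bbE\big[\tanh(\gb h_x)\big]>m^*(\gb).
\end{equation}
Then $\bbE[F_{N,M}(\kappa,h)]/|W_N|$ converges to $\tau_\gb$, and almost
surely the Gibbs state in the half space is unique.
\end{thm}

By \eqref{eq: continuity}, condition \eqref{eq: condition} holds for $\gb$
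close to $\gb_c$ as soon as $h_x$ is not almost surely $0$. Constant fields
are a special case.

\medskip

Finally, let $m_1=\mu^+_{0}(\gs_x)$, $x\in\bbW$, be the spontaneous
magnetization on the standard wall without field. One has $m_1\leq m^*$, so
that the next bound strengthens the inequality $\tau_\gb\leq2\gb(m^*)^2$ of
Bricmont, Lebowitz and Pfister \cite{BLP}.

\begin{cor}\label{cor: surface}
For any $d\geq2$ and $\gb>0$, one has $\tau_\gb\leq2\gb\,m^*m_1$.
\end{cor}

\subsection{Heuristics and scheme of the proof}
\label{subsec: heuristics}

For small $h$, the wall free energy is close to $2\gb hm_1$. Near $\gb_c$,
the surface tension is expected to vanish faster than $m_1$, so that this
linear approximation reaches $\tau_\gb$ at a very small field. This is the
modern form of Cahn's argument. It is not a proof, even if the exponents
are granted. The function $\tau_w$ is concave in $h$, and it could approach
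$\tau_\gb$ quickly without reaching it before $h$ is of order one. An
arbitrarily small difference is enough to bind the interface to the wall.
Thus an exact comparison is needed.

We compare the wall with a half space of plus phase placed below $\bbH$.
One might try to show that the wall field dominates this half space
stochastically. This cannot work for small $h$: if the spins of $\bbW$ are
all plus, they polarize the layer below, which acts back on them with a
field of order one.

The FK representation separates the action of the lower half space into two
parts. The sites connected to the plus boundary act as a positive field,
and their density is only $m^*$. The remaining sites act as a field of
order one with random signs. By (DSS), this second field can only weaken
the influence of the first one, so that it can be erased. We are left with
a sparse positive field, supported by a positively correlated set. By
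(GHS), the effect of positive fields saturates. Hence their influence
increases if the support is replaced by an independent set with the same
density, and increases again if the field is spread uniformly. Each of
these steps is an exact inequality. This is essential, because the
probabilities to be compared are of order $\exp(-\tau_\gb|W_N|)$.

This comparison is carried out in Section \ref{sec: fields}. It shows that
$\tau_w$ is constant beyond $h^*$. In Section \ref{sec: wetting}, the
interpolation along the boundary field turns this into uniqueness of the
Gibbs state.

\medskip

We conclude with some comments on related works. The comparison of boundary
conditions in \cite[Theorem 3.1]{Bo} was revisited in \cite{Se} and
extended to real valued spins in \cite{GKPPS}. In these works the
disconnection is forced to occur away from the wall, and the uniqueness
property concerns plus and free boundary conditions. No wetting threshold
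appears there. Here the interface is allowed to stick to the wall, and plus
has to be compared with minus. The surface phase transition, whose
sharpness is studied in \cite{GLMX}, is a different transition of the
semi-infinite model.

When the subgraph is a single site, Proposition \ref{pro: mean field} is a
form of the classical mean field bound on the magnetization \cite{Th,Pe}.
Its linearization in the boundary field is the Simon--Lieb inequality
\cite{Si,Li}. That linear bound is useless here, since it cannot detect
that a magnetization is exponentially close to $1$.

\section{Boundary fields}
\label{sec: fields}

\subsection{Surface tension estimates}

For $x\in W_N$, we set
\[
D^{N,M}_x(h)=\mu^+_{N,M,h}(\gs_x)-\mu^-_{N,M,h}(\gs_x),\qquad
D_x(h)=\mu^+_{h}(\gs_x)-\mu^-_{h}(\gs_x).
\]
By (FKG), $D^{N,M}_x(h)$ belongs to $[0,2]$ and decreases to $D_x(h)$ as
the box grows. Differentiating the partition functions, we get for any two
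wall fields $h,h'$
\begin{equation}\label{eq: interpolation}
F_{N,M}(\kappa,h')-F_{N,M}(\kappa,h)
=\gb\int_0^1\sum_{x\in W_N}(h'_x-h_x)\,
D^{N,M}_x\big(h+\theta(h'-h)\big)\,d\theta .
\end{equation}
Thus $F_{N,M}$ is non-decreasing and $2\gb$-Lipschitz in each $h_x$. By
spin flip symmetry $F_{N,M}(\kappa,0)=0$, so that $F_{N,M}\geq0$.

The next Lemma is essentially contained in \cite{FP}. We include the short
proof. Let $w=(0,\dots,0,1)$.

\begin{lem}\label{lem: wall}
The limits defining $\tau_w$ and $\tau_\gb$ exist, and for the standard
wall
\begin{equation}\label{eq: tau w}
\tau_w(\gb,h)=\gb\int_0^hD_w(u)\,du,\qquad \tau_w(\gb,1)=\tau_\gb .
\end{equation}
Furthermore, for any $\kappa\geq0$,
\begin{equation}\label{eq: upper}
\limsup_{N,M}\ \sup_{h\geq0}\ \frac{F_{N,M}(\kappa,h)}{|W_N|}\leq\tau_\gb ,
\end{equation}
where the supremum is over all wall fields.
\end{lem}

\begin{proof}
Consider the standard wall with field $u$. If $M\geq\ell$ and $x\in W_N$ is
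at distance larger than $\ell$ from the lateral sides, then by (FKG) and
translation invariance
\[
D_w(u)\leq D^{N,M}_x(u)\leq D^{\ell,\ell}_w(u).
\]
The other sites form a vanishing fraction of $W_N$. Letting $N,M$ and then
$\ell$ diverge in \eqref{eq: interpolation}, we obtain the first identity
of \eqref{eq: tau w} by dominated convergence.

The field $h=1$ amounts to a layer of plus spins below the wall. Hence
$Z^+_{N,2M}(1,1)=Z^+_{R_{N,M}}$. Up to a translation, $Z^-_{N,2M}(1,1)$ and
$Z^{\rm Dob}_{R_{N,M}}$ differ only by the boundary conditions on the lower
half of the lateral sides. Therefore
\[
|F_{N,2M}(1,1)-T_{N,M}|\leq4\gb(d-1)M(2N+1)^{d-2}=o(|W_N|),
\]
which proves that $\tau_\gb$ exists and is equal to $\tau_w(\gb,1)$.

Finally, $F_{N,M}(\kappa,h)$ increases when all the $h_x$ are sent to
$+\infty$. In this limit the spins of $W_N$ are frozen to $+1$, and they
act as a field $1$ on the second layer. Taking into account the bonds of
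$\bbW$ leaving $W_N$, we get
\[
F_{N,M}(\kappa,h)\leq F_{N,M-1}(1,1)+4\gb\kappa(d-1)(2N+1)^{d-2}.
\]
This implies \eqref{eq: upper}.
\end{proof}

The main estimate is the converse of \eqref{eq: upper}.

\begin{thm}\label{thm: lower}
Let $\rho>m^*$ and let $(s_x)_{x\in\bbW}$ be independent random variables
in $[0,1]$ with $\bbE[s_x]\geq\rho$. Define $h_x\in[0,1]$ by
$\tanh(\gb h_x)=s_x\tanh\gb$. Then
\[
\liminf_{N,M}\frac{\bbE[F_{N,M}(1,h)]}{|W_N|}\geq\tau_\gb .
\]
\end{thm}

The proof relies on an inequality valid on any finite graph $G=(V,E)$ with
couplings $J_e\geq0$. Let $\gL\subset V$ and $o\in\gL$. We denote by
$\partial\gL$ the set of bonds $e=(x_e,y_e)$ with $x_e\in\gL$ and
$y_e\notin\gL$. For $s\in[0,1]^{\partial\gL}$, we define a field on $\gL$
and the corresponding magnetization by
\[
\alpha_x(s)=\sum_{e\in\partial\gL:\ x_e=x}\artanh(s_e\tanh J_e),\qquad
\Phi(s)=\bra\gs_o\ket_{\gL,\alpha(s)} .
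\]
Here $\gL$ stands for the induced subgraph, with the same couplings.

\begin{pro}\label{pro: mean field}
Let $a\geq0$ be a field on $V$ which vanishes on $\gL$. Let
$(s_e)_{e\in\partial\gL}$ be independent random variables in $[0,1]$,
possibly constant, such that $\bbE[s_e]\geq\bra\gs_{y_e}\ket_{G,a}$ for all
$e$. Then
\[
\bra\gs_o\ket_{G,a}\leq\bbE[\Phi(s)] .
\]
\end{pro}

Its proof is given in the next Subsection.

\begin{proof}[Proof of Theorem \ref{thm: lower}]
We merge all the sites of $\bbH\setminus B_{N,M}$ into a single vertex $o$,
which carries a free spin. Let $G$ be the graph with vertex set
$R_{N,M}\cup\{o\}$, whose bonds are inherited from $\bbZ^d$ and have
coupling $\gb$. The spins outside $R_{N,M}\cup\bbH$ are frozen to $+1$.
They create a field $a\geq0$, supported by $R_{N,M}\setminus\bbH$.

Take $\gL=B_{N,M}\cup\{o\}$. The field $a$ vanishes on $\gL$, and
$\partial\gL$ consists of the bonds $(x,x-\vec e_d)$ with $x\in W_N$. We
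index these bonds by $x$. The two values of $\gs_o$ correspond to the two
partition functions in the definition of $T_{N,M}$, and similarly for
$F_{N,M}$. Therefore
\begin{equation}\label{eq: tanh}
\bra\gs_o\ket_{G,a}=\tanh\Big(\frac{T_{N,M}}2\Big),\qquad
\Phi(s)=\tanh\Big(\frac{F_{N,M}(1,h)}2\Big).
\end{equation}

Choose $\ell$ such that the magnetization at the center of
$\{-\ell,\dots,\ell\}^d$ with plus boundary conditions is at most $\rho$,
and assume that $M>\ell$. Let $A$ be the set of $x\in W_N$ with
$|x_i|>N-\ell$ for some $i<d$. If $x\in W_N\setminus A$, the cube of radius
$\ell$ centered at $x-\vec e_d$ is contained in $R_{N,M}$, and by (FKG)
\[
\bra\gs_{x-\vec e_d}\ket_{G,a}\leq\rho\leq\bbE[s_x].
\]
We set $s'_x=1$ on $A$ and $s'_x=s_x$ elsewhere, and we denote by $h'$ the
associated wall field. Proposition \ref{pro: mean field} applies to $s'$.
As $F_{N,M}\geq0$ and $\tanh$ is concave on $[0,\infty)$, we deduce from
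\eqref{eq: tanh} that
\[
\tanh\Big(\frac{T_{N,M}}2\Big)
\leq\bbE\Big[\tanh\Big(\frac{F_{N,M}(1,h')}2\Big)\Big]
\leq\tanh\Big(\frac{\bbE[F_{N,M}(1,h')]}2\Big).
\]
The fields $h$ and $h'$ differ only on $A$, and there by at most $1$. Thus
\eqref{eq: interpolation} gives
\[
T_{N,M}\leq\bbE[F_{N,M}(1,h)]+2\gb|A| .
\]
Since $|A|=o(|W_N|)$, the Theorem follows.
\end{proof}

\subsection{The mean field inequality}

We turn to the proof of Proposition \ref{pro: mean field}, which is divided
into four steps.

\medskip
\noindent{\bf Step 1.} We first record two properties of $\Phi$. For a bond
$e\in\partial\gL$, let $s^{e,0}$ and $s^{e,1}$ be obtained from $s$ by
setting $s_e$ to $0$ and to $1$, and let
\[
\Delta_e(s)=\Phi(s^{e,1})-\Phi(s^{e,0}).
\]
This function does not depend on $s_e$.

\begin{lem}\label{lem: Phi}
The function $\Phi$ is non-decreasing and concave in each variable
separately. For any $e$, the function $\Delta_e$ is non-increasing in each
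variable.
\end{lem}

\begin{proof}
Fix $e$, set $x=x_e$ and $u=s_e\tanh J_e$, and write $\bra\cdot\ket$ for
$\bra\cdot\ket_{\gL,\alpha(s^{e,0})}$. The factor $\exp(\gs_x\artanh u)$ is
proportional to $1+u\gs_x$, so that
\[
\Phi(s)=\frac{\bra\gs_o\ket+u\bra\gs_o\gs_x\ket}{1+u\bra\gs_x\ket},\qquad
\frac{\partial\Phi}{\partial u}
=\frac{\bra\gs_o\gs_x\ket-\bra\gs_o\ket\bra\gs_x\ket}{(1+u\bra\gs_x\ket)^2}.
\]
The last numerator is non-negative by (FKG), and $\bra\gs_x\ket\geq0$ by
(GKS). Thus the derivative is non-negative and non-increasing in $u$.

Next, $\Delta_e(s)$ is the integral over $v\in[0,J_e]$ of
$\partial_{\alpha_x}\bra\gs_o\ket_{\gL,\alpha}$, evaluated at the
non-negative field $\alpha=\alpha(s^{e,0})+v1_{\{x\}}$. By (GHS) the
integrand is non-increasing in $\alpha$, hence in $s$.
\end{proof}

\noindent{\bf Step 2.} Let $\go$ be the FK configuration associated with
$(G,a)$ as in Subsection \ref{subsec: FK}. For $e\in\partial\gL$, let
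$\xi_e$ be the indicator of the event that $y_e$ is connected to $\frg$.
Connections through $\gL$ are allowed. Each $\xi_e$ is an increasing
function of $\go$, with mean $\bra\gs_{y_e}\ket_{G,a}$. We claim that
\begin{equation}\label{eq: step 2}
\bra\gs_o\ket_{G,a}\leq\bbE[\Phi(\xi)].
\end{equation}

Give independent uniform signs to the clusters which do not contain $\frg$.
Let $\gs^+$ and $\gs^-$ be the spin configurations obtained by giving the
sign $+$ or $-$ to the cluster of $\frg$. Their laws are
$\bra\cdot\ket_{G,a}$ and $\bra\cdot\ket_{G,-a}$. The spins of $\gs^\pm$
outside $\gL$ induce on $\gL$ the field
\[
\sum_{e\in\partial\gL:\ x_e=x}J_e\gs^\pm_{y_e}=b_x\pm\alpha_x(\xi),
\qquad\text{where}\quad
b_x=\sum_{e\in\partial\gL:\ x_e=x}(1-\xi_e)J_e\gs^+_{y_e}.
\]
The field $a$ vanishes on $\gL$. Applying the Markov property to each of
the two laws separately, we get
\[
\pm\bra\gs_o\ket_{G,a}=\bra\gs_o\ket_{G,\pm a}
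=\bbE\big[\bra\gs_o\ket_{\gL,b\pm\alpha(\xi)}\big].
\]
We subtract these two identities and apply (DSS) on $\gL$ for each
realization of $(b,\xi)$:
\[
2\bra\gs_o\ket_{G,a}
=\bbE\big[\bra\gs_o\ket_{\gL,b+\alpha(\xi)}
-\bra\gs_o\ket_{\gL,b-\alpha(\xi)}\big]
\leq2\,\bbE[\Phi(\xi)].
\]
This proves \eqref{eq: step 2}.

\medskip
\noindent{\bf Step 3.} Let $(\eta_e)$ be independent Bernoulli variables,
independent of $\go$, with $\bbE[\eta_e]=\bbE[\xi_e]$. We show that
\begin{equation}\label{eq: step 3}
\bbE[\Phi(\xi)]\leq\bbE[\Phi(\eta)].
\end{equation}
This is an instance of a known comparison between associated and
independent variables \cite{CV}, and we recall the argument.

Label the bonds of $\partial\gL$ by $1,\dots,n$ and set
$\zeta^{k}=(\eta_1,\dots,\eta_k,\xi_{k+1},\dots,\xi_n)$. The vectors
$\zeta^k$ and $\zeta^{k-1}$ differ only in the $k$-th coordinate, which
takes the values $0$ and $1$. Therefore
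\[
\Phi(\zeta^k)-\Phi(\zeta^{k-1})=(\eta_k-\xi_k)\,\Delta_k(\zeta^k).
\]
The variable $\Delta_k(\zeta^k)$ is independent of $\eta_k$. Given
$\eta_1,\dots,\eta_{k-1}$, it is a non-increasing function of $\go$ by
Lemma \ref{lem: Phi}, so that it is negatively correlated with $\xi_k$.
Hence
\[
\bbE\big[\xi_k\Delta_k(\zeta^k)\big]
\leq\bbE[\xi_k]\,\bbE\big[\Delta_k(\zeta^k)\big]
=\bbE\big[\eta_k\Delta_k(\zeta^k)\big].
\]
Thus $\bbE[\Phi(\zeta^{k-1})]\leq\bbE[\Phi(\zeta^k)]$, and
\eqref{eq: step 3} follows by summing over $k$.

\medskip
\noindent{\bf Step 4.} If $\varphi$ is concave and non-decreasing on
$[0,1]$, then
\[
\bbE[\varphi(s_e)]\geq\varphi(0)+\bbE[s_e]\big(\varphi(1)-\varphi(0)\big)
\geq\bbE[\varphi(\eta_e)].
\]
Take $s$ independent of $\eta$. By Lemma \ref{lem: Phi}, we may replace
$\eta_e$ by $s_e$, one bond after the other, without decreasing the
expectation of $\Phi$. This gives $\bbE[\Phi(\eta)]\leq\bbE[\Phi(s)]$.
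Together with \eqref{eq: step 2} and \eqref{eq: step 3}, this proves
Proposition \ref{pro: mean field}. \qed

\section{Complete wetting}
\label{sec: wetting}

\subsection{Half space uniqueness}

Once the wall free energy has reached $\tau_\gb$, a further increase of the
field has no effect on it. By \eqref{eq: interpolation}, the plus and minus
states must then agree on the wall. For the standard wall this is the
criterion of \cite{FP}. We need a version which covers random fields.

\begin{pro}\label{pro: uniqueness}
Let $\kappa\geq0$, and let $(h_x)_{x\in\bbW}$ be i.i.d., bounded,
non-negative and not almost surely $0$. Assume that for some
$\theta_0\in(0,1)$
\begin{equation}\label{eq: hypothesis}
\liminf_{N,M}\frac{\bbE[F_{N,M}(\kappa,\theta_0h)]}{|W_N|}\geq\tau_\gb .
\end{equation}
Then $\mu^+_h=\mu^-_h$ almost surely.
\end{pro}

\begin{proof}
From \eqref{eq: interpolation}, the inequality $D^{N,M}_x\geq D_x$ and
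stationarity, we get
\[
\frac{\bbE[F_{N,M}(\kappa,h)]-\bbE[F_{N,M}(\kappa,\theta_0h)]}{|W_N|}
\geq\gb\int_{\theta_0}^1\bbE\big[h_wD_w(\theta h)\big]\,d\theta .
\]
In this formula $h_w$ is the field at the site $w$. By \eqref{eq: upper}
and \eqref{eq: hypothesis}, the upper limit of the left hand side is at
most $0$. The integrand is non-negative, so it vanishes for almost every
$\theta$. Thus there is a deterministic sequence $\theta_n\uparrow1$ such
that, almost surely, $h_xD_x(\theta_nh)=0$ for all $n$ and all $x\in\bbW$.

Almost surely there is a site $x$ with $h_x>0$. By (GHS) and (GKS), the
function $\theta\mapsto\mu^+_{\theta h}(\gs_x)$ is a limit of concave
non-negative functions on $[0,1]$. Using also (FKG), we obtain
\[
\mu^-_h(\gs_x)\geq\mu^-_{\theta_nh}(\gs_x)=\mu^+_{\theta_nh}(\gs_x)
\geq\theta_n\,\mu^+_h(\gs_x).
\]
Letting $n$ diverge, we conclude that $\mu^-_h(\gs_x)=\mu^+_h(\gs_x)$.

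It remains to propagate this identity. Couple $\mu^-_h$ and $\mu^+_h$ so
that $\gs^-\leq\gs^+$. Suppose that the two magnetizations coincide at a
site $z\in\bbH$. By the DLR equations,
\[
\mu^\pm_h(\gs_z)=\bbE\Big[\tanh\Big(\sum_{y}J_{(z,y)}\gs^\pm_y
+\gb h_z1_{\{z\in\bbW\}}\Big)\Big],
\]
where the expectation is now over the coupling, with $h$ fixed. The two
integrands are ordered and have the same mean, so they are almost surely
equal. Hence $\gs^-_y=\gs^+_y$ almost surely for every neighbor $y$ with
$J_{(z,y)}>0$. The bonds with a positive coupling connect $\bbH$, even if
$\kappa=0$. Starting from $x$, we deduce that $\gs^-=\gs^+$ everywhere.
\end{proof}

\subsection{The standard wall}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Note that $h^*<1$. If $h^*<h\leq1$, then
$s=\tanh(\gb h)/\tanh\gb$ belongs to $(m^*,1]$. Theorem \ref{thm: lower},
applied to the constant variables $s_x=s$, gives
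$\tau_w(\gb,h)\geq\tau_\gb$. By \eqref{eq: tau w}, the function
$\tau_w(\gb,\cdot)$ is continuous and non-decreasing, so the inequality
extends to all $h\geq h^*$. The converse inequality is \eqref{eq: upper}.
This proves the first statement.

Let $h>h^*$. Then \eqref{eq: hypothesis} holds for any $\theta_0<1$ such
that $\theta_0h\geq h^*$, and uniqueness follows from Proposition
\ref{pro: uniqueness}.

To bound the magnetization, fix $x\in B_{N,M}$. We apply Proposition
\ref{pro: mean field} with $\gL=B_{N,M}$ and $o=x$, where $G$ is a large
cube of $\bbZ^d$ with plus boundary conditions and
$s_e=\bra\gs_{y_e}\ket_{G,a}$. When the cube increases to $\bbZ^d$, all the
magnetizations converge to $m^*$, and we get
$m^*\leq\Phi(m^*,\dots,m^*)$. By \eqref{eq: hstar}, the right hand side is
the magnetization at $x$ in $B_{N,M}$ when each bond leaving the box is
replaced by a field $\gb h^*$. Since $h^*\leq\min(h,1)$, (FKG) implies that
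$m^*\leq\mu^+_{N,M,h}(\gs_x)$. In the limit,
$m^*\leq\mu^+_h(\gs_x)=\mu^-_h(\gs_x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: Cahn}]
The limit of $h_w$ and the existence of $\gb_1$ follow from Theorem
\ref{thm: main} and \eqref{eq: continuity}. The existence of $\gb_2$ is the
lower bound in \eqref{eq: FP}. Indeed, $\tau_w(\gb,h)\leq2\gb h$ by
\eqref{eq: tau w}, while Lebowitz and Pfister \cite{LP} proved that
\[
\tau_\gb\geq2\int_0^\gb m^*(u)^2\,du .
\]
As $m^*$ tends to $1$, we have $\tau_\gb>2\gb h$ for $\gb$ large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: surface}]
Apply (DSS) in $B_{N,M}$, where $b$ is the wall field and $a$ is the field
created by the plus boundary spins. This gives
$D^{N,M}_w(u)\leq2\mu^+_{N,M,0}(\gs_w)$, hence $D_w(u)\leq2m_1$ for all
$u\geq0$. By Theorem \ref{thm: main} and \eqref{eq: tau w},
\[
\tau_\gb=\tau_w(\gb,h^*)\leq2\gb h^*m_1\leq2\gb\,m^*m_1 . \qedhere
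\]
\end{proof}

\subsection{General walls}

\begin{proof}[Proof of Theorem \ref{thm: general}]
By continuity, we can choose $\theta_0<1$ such that the variables
$s_x=\tanh(\gb\theta_0h_x)$ have a mean $\rho>m^*$.

As in \eqref{eq: tanh}, the quantity
$\tanh(F_{N,M}(\kappa,\theta_0h)/2)$ is the magnetization of the vertex
obtained by merging $\bbH\setminus B_{N,M}$, in a ferromagnet with
non-negative fields. By (GKS), it is non-decreasing in $\kappa$.

When $\kappa=0$, each spin of $W_N$ interacts only with the spin $\gs_y$
above it, and it can be summed out:
\[
\sum_{\gs_x=\pm1}e^{\gb\gs_x(\gs_y+\theta_0h_x)}
=2\cosh\gb\,\cosh(\gb\theta_0h_x)\,\big(1+\gs_y\,s_x\tanh\gb\big).
\]
The second layer is then a wall with surface coupling $1$ and with fields
$\tilde h_x$ given by $\tanh(\gb\tilde h_x)=s_x\tanh\gb$. The prefactors
are the same for both boundary conditions, so that
\[
F_{N,M}(\kappa,h)\geq F_{N,M}(\kappa,\theta_0h)
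\geq F_{N,M}(0,\theta_0h)=F_{N,M-1}(1,\tilde h).
\]
Theorem \ref{thm: lower} applies to the right hand side. Together with
\eqref{eq: upper}, it shows that $\bbE[F_{N,M}(\kappa,h)]/|W_N|$ converges
to $\tau_\gb$. It also gives \eqref{eq: hypothesis}, and uniqueness follows
from Proposition \ref{pro: uniqueness}.
\end{proof}

\end{document}
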